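# Convergence to the critical measure for the disordered zero-range process: every dimension, and the sharp hypothesis on ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the zero-range process with i.i.d. site disorder converges to its critical invariant measure from initial configurations of at least critical density. This holds in every dimension, for every finite-range kernel with or without drift, and with no convexity assumption. We also settle two conjectures of Bahadoran, Mountford, Ravishankar and Saada about their nearest-neighbour theorem on ℤ. Their assumption on the density of slow sites can be removed. Their convexity assumption cannot: it is necessary and sufficient.

## 1. Results

Fix $c\in(0,1)$, an environment $\alpha:\mathbb Z^d\to(c,1]$, and a nondecreasing $g$ with $g(0)=0<g(1)$ and $g(\infty)=1$. Let $p$ be a probability on $\mathbb Z^d\setminus\{0\}$ whose support is finite and generates the group $\mathbb Z^d$. Let $b=\sum_z zp(z)$. A particle jumps from $x$ to $x+z$ at rate $p(z)u_x(\eta)$, where
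$$u_x(\eta)=\alpha(x)g(\eta(x)).$$

For $z<1$, let $\pi_z(n)\propto z^n/(g(1)\cdots g(n))$, with mean $R(z)$. For $\lambda\le c$ the measure $\mu_\lambda=\bigotimes_x\pi_{\lambda/\alpha(x)}$ is invariant, and $\mu_\lambda(u_x)=\lambda$. It is stochastically increasing and weakly continuous in $\lambda$. The *critical measure* is $\mu_c$.

### Known results

We use the following result of [BMRS2, Theorem 2.1 and Corollary 2.1], which extends [FS]. Let $X$ be the discrete-time walk with kernel $p(-\cdot)$.

**Upper bound.** *Suppose $\liminf_k\alpha(X_k)=c$ a.s. from every starting point. Then $\limsup_t\mathbb EF(\eta_t)\le\mu_c(F)$ for every $\eta_0\in\mathbb N^{\mathbb Z^d}$ and every bounded local nondecreasing $F$. The hypothesis holds for a.e. i.i.d. environment whose support has infimum $c$.*

Convergence to $\mu_c$ was proved in [AFGL] for $M/M/1$ queues in tandem. The main theorem of [BMRS2] treats nearest-neighbour kernels on ℤ with $b>0$. It assumes
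$$\liminf_{x\to-\infty}\alpha(x)=c,\qquad \bar R(\lambda):=\lim_n\frac1n\sum_{x=-n}^0R\Big(\frac{\lambda}{\alpha(x)}\Big)\text{ exists for }\lambda<c,\qquad \rho_c:=\bar R(c-)<\infty,\tag{A}$$
and the weak convexity condition
$$s(\lambda)<\limsup_{\lambda'\uparrow c}s(\lambda')\ \text{ for all }\lambda<c,\qquad\text{where } s(\lambda)=\frac{\rho_c-\bar R(\lambda)}{c-\lambda}.\tag{H}$$
It also assumes the same averages to the right of $0$, and the existence of sites $x_n\to-\infty$ with $\alpha(x_n)\to c$ and $x_{n+1}/x_n\to1$. Its conclusion is that $\eta_t\Rightarrow\mu_c$ whenever
$$\liminf_n\frac1n\sum_{x=-n}^0\eta_0(x)\ge\rho_c.\tag{S}$$

The authors conjectured that (H) and the condition $x_{n+1}/x_n\to1$ are both artefacts. In [BMRS3] they removed (H) for configurations whose averages in (S) converge, still with nearest-neighbour jumps and dense slow sites. For longer jumps, (S) is not sufficient [BMRS1]. See [BMRS4] for a survey. For $d\ge2$ or longer jumps, the only convergence theorem I know of assumes that the initial law already dominates $\mu_c$ [FS].

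### New results

Let $x_\parallel$ be the orthogonal projection of $x$ on $\mathbb Rb$, and let $x_\perp=x-x_\parallel$. The natural scaling at time $r$ is
$$A_rx=x_\parallel/r+x_\perp/\sqrt r,\qquad \Lambda_r=\{x\in\mathbb Z^d:|A_rx|\le1\}.$$
Thus $|\Lambda_r|\asymp r^D$, where $D=(d+1)/2$ if $b\ne0$ and $D=d/2$ if $b=0$.

We say that $\eta_0$ has *density at least $\rho_c$ in an open set $O$* if for each $\rho<\rho_c$ there is an integer $m$ such that
$$\liminf_{r\to\infty}r^{-D}\sum_x(\eta_0(x)\wedge m)\,\varphi(A_rx)\ge\rho\int\varphi\qquad\text{for all }0\le\varphi\in C_c(O).$$

**Theorem 1.** *Let $d\ge1$, and let the $\alpha(x)$ be i.i.d. with law $Q$, where $\inf\operatorname{supp}Q=c$. Put $\bar R(\lambda)=\int R(\lambda/a)\,Q(da)$ and $\rho_c=\bar R(c)\le\infty$. The following holds for a.e. $\alpha$.*

*If $\eta_0$ has density at least $\rho_c$ in $\{x\cdot b<0\}$ (in $\mathbb R^d$ when $b=0$), then $\eta_t\Rightarrow\mu_c$ as $t\to\infty$.*

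This covers, for example, all periodic configurations of mean at least $\rho_c$. The threshold is sharp.

**Corollary.** *Let $\eta_0$ be stationary, ergodic and independent of $\alpha$. Then $\eta_t\Rightarrow\mu_c$ for a.e. $(\alpha,\eta_0)$ if and only if $\mathbb E\eta_0(0)\ge\rho_c$.*

The second theorem concerns deterministic environments and contains the main theorem of [BMRS2].

**Theorem 2.** *Let $d=1$, let $p$ be nearest-neighbour with $b>0$, and assume only (A). Then $\eta_t\Rightarrow\mu_c$ for every $\eta_0$ satisfying (S) if and only if (H) holds. Moreover, (H) fails for some $g$ and some i.i.d. environments with $\rho_c<\infty$.*

### Method

For Theorem 1 we couple $\eta$ with $\xi\sim\mu_\lambda$, $\lambda<c$, and call the particles of $(\xi-\eta)^+$ *vacancies*. Section 3 shows that their density tends to zero. Section 4 shows that lowering $\lambda$ slightly reduces their number by a large factor. Section 5 iterates this until none is left.

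Several ideas are borrowed. Discrepancies follow random walks, as in [FS]. Section 3 uses the abelian property [DF] and an obstacle-problem comparison in the spirit of [LP]. The iteration is De Giorgi's, applied to conservation laws in [Si], and lowering $\lambda$ is a form of sprinkling, as in [BT]. Section 4.3 combines velocity averaging [LPT] with Nash's frequency splitting. Auxiliary stirring appears in [FT]; ours is weak enough to be removed afterwards. Section 6 uses comparison with a half-filled line and the interface property, as in [BMRS2].

## 2. Preliminaries

Processes are run in the basic coupling, that is, with the same Poisson clocks and uniform marks. This coupling preserves order. We freely glue couplings along a common marginal. The letter $C$ and the symbol $\lesssim$ refer to constants that depend on the model and on an upper bound, smaller than $c$, for the values of $\lambda$ in use.

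**Discrepancies.** For any two coupled processes, the particles of $(\xi-\eta)^+$ are never created. They leave $x$ at total rate $(u_x(\xi)-u_x(\eta))^+\le1$ with step law $p$. They are annihilated on meeting a particle of $(\eta-\xi)^+$.

Label them, and share the rate equally among those at a site. By the random time-change representation, particle $i$ is at $Z^i(\tau_i(s))$ until it is annihilated. Here $\tau_i(s)\le s$ is its integrated jump rate. Given the initial state, the $Z^i$ are independent rate-one $p$-walks.

Let $\theta$ be small and $T=\theta r\ge1$. The exponential maximal inequality gives, for $x\notin\Lambda_r$,
$$\mathbb P_x(Z\text{ hits }\Lambda_{r/4}\text{ by time }T)\le C\exp\big(-|A_rx|/(C\sqrt\theta)\big).\tag{1}$$
If $\mathbb E\xi_0(x)\le C$ for all $x$, summing gives
$$\mathbb E\,\#\{\text{discrepancies from outside }\Lambda_r\text{ that reach }\Lambda_{r/4}\text{ by time }T\}\le Cr^De^{-1/(C\sqrt\theta)}.\tag{2}$$

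**The environment in Theorem 1.** Identify the torus $(\mathbb Z/N\mathbb Z)^d$ with a centred cube, and restrict $\alpha$ to it. Almost every $\alpha$ has the following two properties.

* **(E1)** For $\theta>0$, let $\sigma_\theta$ be the hitting time of $\{\alpha\le c+\theta\}$ by $X$. Then $\lim_k\limsup_r|\Lambda_r|^{-1}\sum_{x\in\Lambda_r}\mathbb P_x(\sigma_\theta>k)=0$.
* **(E2)** Let $\lambda_*<c$ and $\gamma>0$. For large $N$ and all $\lambda\le\lambda_*$, the average of $R(\lambda/\alpha(\cdot))$ over any cube of side $\ell\in[N^\gamma,N]$ in the torus is within $\frac12\ell^{-1/3}$ of $\bar R(\lambda)$.

Property (E1) follows from the ergodic theorem, since $X$ has infinite range. Property (E2) follows from Hoeffding's inequality, Lipschitz continuity in $\lambda$, and Borel–Cantelli. We fix such an $\alpha$ in Sections 3–5.

**Reduction to the whole space.** If $b\ne0$, add $\lceil x\cdot b\rceil$ particles at each $x$ with $x\cdot b>n$. The new configuration has density at least $\rho_c$ in $\mathbb R^d$. The expected number of added particles that ever visit a given site $y$ is at most
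$$\mathbb E_y\sum_k\lceil X_k\cdot b\rceil\mathbf 1\{X_k\cdot b>n\}.$$
This tends to $0$ as $n\to\infty$, because $X\cdot b$ has bounded steps and negative drift. So we may assume that $\eta_0$ has density at least $\rho_c$ in $\mathbb R^d$.

## 3. Vacancies have vanishing density

**Proposition 3.** *Let $\lambda<c$ and $\xi_0\sim\mu_\lambda$. Then*
$$\sup_{s\in[t/2,t]}\ \mathbb E\sum_{x\in\Lambda_t}(\xi_s(x)-\eta_s(x))^+=o(t^D).$$

*Proof.* Fix $\lambda'\in(\lambda,c)$. Take $m$ corresponding to some $\rho\in(\bar R(\lambda'),\rho_c)$, and put $h=\eta_0\wedge m$ and $f=R(\lambda'/\alpha)-h$. Write
$$LF(x)=\sum_zp(z)\big(F(x-z)-F(x)\big).$$
For an initial configuration $\zeta$, let $U^\zeta(x)$ be the expected number of jumps from $x$ during $[0,t]$.

**Step 1: a stabilization problem.** Fix a large $K$ and let $\Lambda=\Lambda_{Kt}$. Give each site a stack of i.i.d. steps of law $p$. Start from $\xi'\mathbf 1_\Lambda$, where $\xi'\sim\mu_{\lambda'}$. As long as some $x\in\Lambda$ holds more than $h(x)$ particles, move one of them by the next step in the stack at $x$.

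By the abelian property [DF], the final configuration $\chi$ and the number $W(x)$ of steps used at $x$ do not depend on the order of the moves. We claim that
$$\max_x\mathbb EW(x)=o(t).\tag{3}$$

Let $\Gamma$ be the Green function of the $p$-walk killed outside $\Lambda$. From any starting point, this walk and $X$ each leave $\Lambda$ within $O(t)$ steps with probability at least $1/2$. Also, the $k$-step return probability tends to $0$. Hence, uniformly in $x$,
$$\sum_y\Gamma(y,x)=O(t),\qquad \Gamma(x,x)=o(t).$$

To bound the variance of $W(x)$, release the particles one at a time. Each walks until it finds free capacity or leaves $\Lambda$. In any configuration, an extra particle at $y$ raises the mean of $W(x)$ by an amount in $[0,\Gamma(y,x)]$, as one sees by releasing it last.

Now expose the variables $\xi'(y)$, and then the paths in order of release. Exposing $\xi'(y)$ gives a martingale increment of variance at most $C\Gamma(y,x)^2$. After a path from $y$ is exposed, compare the conditional mean of $W(x)$ with its value when that particle is deleted. The difference is nonnegative. It is at most the conditional mean number of visits to $x$ by the path continued until it leaves $\Lambda$. So this increment has variance at most $2\Gamma(y,x)\Gamma(x,x)$. Summing gives $\operatorname{Var}W(x)=o(t^2)$, uniformly in $x$.

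Let $w=\mathbb EW$ and $\theta>0$. By Wald's identity, $\mathbb E\chi=R(\lambda'/\alpha)+Lw$ on $\Lambda$. Moreover $\chi(x)=h(x)$ whenever $W(x)>0$. By Chebyshev's inequality, $-Lw\le f+o(1)$ on $\{w>\theta t\}$. Stopping $X$ at its exit time $\tau$ from this set gives
$$w(x)\le\theta t+\mathbb E_x\sum_{k<\tau}f(X_k)+o(t).$$

Let $S=(I-\theta tL)^{-1}$. This is the transition kernel of the continuous-time version of $X$ at an exponential time of mean $\theta t$. By the local central limit theorem, this kernel, rescaled by $A_t$, converges in $L^1(\mathbb R^d)$ to a probability density. The function $f$ is bounded. By (E2) and the choice of $m$, all weak-$*$ limits of its rescalings are at most $\bar R(\lambda')-\rho<0$. Hence $Sf\le0$ on $\Lambda$ for large $t$.

Since $f=Sf-\theta tLSf$, the expected sum above is at most $2\theta t\|f\|_\infty$. As $\theta$ is arbitrary, (3) follows.

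**Step 2: a lower bound on the number of jumps.** Run the zero-range process from $\xi'\mathbf 1_\Lambda$ using the stacks. Run a second process from $\chi$, with the same clocks and marks, using the unused parts of the stacks. These parts are still i.i.d.

The jump counts of the two processes satisfy $J^1_s\le W+J^2_s$. Indeed, suppose this holds everywhere, with equality at $x$. Then the first process has no more particles at $x$ than the second, so it cannot jump from $x$ alone.

We have $\chi\le h$ on $\Lambda$. Treat the particles of $\xi'$ and of $\chi$ outside $\Lambda$ as discrepancies. Those of $\chi$ have expected number at most $C|\Lambda|$. By (1), (2) and (3),
$$\lambda't|\Lambda_t|\le\sum_{\Lambda_t}U^h+o(t^{D+1})+Ct(Kt)^De^{-\sqrt K/C}.$$
Letting $K\to\infty$, the average of $U^h$ over $\Lambda_t$ is at least $(\lambda'-o(1))t$.

**Step 3: an upper bound.** Let $\zeta=h\vee\xi_0$. Conservation of particles gives $-LU^\zeta\le\mathbb E\zeta\le m+C$. Also $U^\zeta\le\alpha t$. Stopping $X$ at $\sigma_\theta\wedge k$ gives
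$$U^\zeta(x)\le(m+C)k+(c+\theta)t+t\,\mathbb P_x(\sigma_\theta>k).$$
By (E1), the average of $U^\zeta$ over $\Lambda_t$ is at most $(c+o(1))t$.

By monotonicity, $\mathbb E\int_0^t(u_x(\xi_s)-u_x(\eta_s))^+ds\le U^\zeta(x)-U^h(x)$. Letting $\lambda'\uparrow c$, we obtain
$$\sum_{x\in\Lambda_t}\mathbb E\int_0^t(u_x(\xi_s)-u_x(\eta_s))^+ds=o(t^{D+1}).\tag{4}$$

**Step 4: from jumps to occupation numbers.** Suppose $\eta_s(x)<\xi_s(x)\le k$. With probability bounded below in terms of $k$, no clock points to $x$ during $[s,s+1]$ and $\xi(x)$ empties. In that case a vacancy jumps from $x$.

Since $\xi_s(x)$ has uniform exponential tails, (4) remains true with integrand $(\xi_s(x)-\eta_s(x))^+$. Apply this with $4t$ in place of $t$. Then apply (2), average over starting times in $[s-\theta t,s]$, and let $\theta\to0$ after $t\to\infty$. ∎

## 4. Reducing the number of vacancies

We work on the torus $\mathbb T$ of side $\lceil t^2\rceil$. A quantity is *negligible* if it is $O(t^{-A})$ for every $A$.

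**Proposition 4.** *Fix $\lambda_*\in(0,c)$. There are $a,\varepsilon_*>0$ such that the following holds for large $t$. Let $\lambda\in[\lambda_*/2,\lambda_*]$, $t^{1-a}\le r\le t$, and $M=\varepsilon r^D\ge1$ with $\varepsilon\le\varepsilon_*$. Put*
$$\delta=(\varepsilon\vee t^{-1})^a,\qquad T=\delta r.$$
*Suppose $\eta_0\le\xi_0\sim\mu_\lambda$, and that a.s. $\xi_0-\eta_0$ consists of at most $M$ particles, all in $\Lambda_r$. Then $\eta_T$ can be coupled with $\xi'\sim\mu_{\lambda-\delta}$ so that*
$$\mathbb E\sum_{\Lambda_r}(\xi'-\eta_T)^+\le\delta^2M.$$

Note that $\delta\ge t^{-a}$ and $T\ge t^{1-2a}$. Given an integer $\ell$, a *block* is a set $x+\{1,\dots,\ell\}^d$, and $[F]_x$ denotes the average of $F$ over it.

### 4.1 Entropy

Let $\nu_s$ be the law of $\eta_s$, and let $\mathbf 1_x$ denote one particle at $x$. For a law $\nu$, define
$$\nu^x(\zeta)=u_x(\zeta+\mathbf 1_x)\,\nu(\zeta+\mathbf 1_x),\qquad \mathsf d(x,y)=\|\sqrt{\nu^x}-\sqrt{\nu^y}\|_2,\qquad \mathcal D(\nu)=\sum_{x,z}p(z)\,\mathsf d(x,x+z)^2 .$$
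The support of $p$ generates $\mathbb Z^d$, so the triangle inequality gives
$$\sum_x\mathsf d(x,x+z)^2\lesssim|z|^2\,\mathcal D(\nu).\tag{5}$$

Since $\mu_\lambda^x=\lambda\mu_\lambda$, the relative entropy satisfies
$$\frac d{ds}H(\nu_s|\mu_\lambda)=\sum_{x,z,\zeta}p(z)\,\nu_s^x(\zeta)\log\frac{\nu_s^{x+z}(\zeta)}{\nu_s^x(\zeta)}\le-\mathcal D(\nu_s).$$
Here we used $\log y\le2(\sqrt y-1)$.

The difference $\xi_0-\eta_0$ takes at most $(|\Lambda_r|+1)^M$ values. Adding one particle multiplies $\mu_\lambda$ by at most $1/g(1)$. Thus $\nu_0\le t^{CM}\mu_\lambda$ pointwise, and
$$\int_0^T\mathcal D(\nu_s)\,ds\lesssim M\log t.\tag{6}$$

### 4.2 The case $\varepsilon<t^{-2/3}$

Here $\delta\le t^{-2a/3}$. Take $\ell=\lfloor t^{2/5}\rfloor$, and put $G_x=[u(\eta)]_x$.

**Few blocks have a low jump rate.** Call vacancy $i$ *old* once $\tau_i\ge\delta^5T$, and *young* before that.

A walk $Z$ that hits a block stays within distance $C\ell$ of it for a further time $\ell$ with probability at least $1/2$. Also $\sup_y\mathbb P(Z_s=y)\lesssim s^{-d/2}$. If $b\ne0$, the probability of being within $C\ell$ of a given block is negligible except for $s$ in an interval of length $C\sqrt t\log^2t$. Integrating over $s$ gives, whether or not $b=0$,
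$$\mathbb P\big(Z\text{ visits a given block during }[\delta^5T,T]\big)\le t^{Ca}\,\ell^{d-1}t^{1-D}.$$

So the number of old vacancies that ever visit a block is bounded by a sum of conditionally independent indicators, with mean at most $t^{1/3+Ca}\ell^{d-1}$. For small $a$ this mean is $o(\delta\ell^d)$. By Chernoff's bound, the number is at most $\delta\ell^d/4$ except with negligible probability. Likewise $[u(\xi_s)]_x\ge\lambda-\delta/4$ except with negligible probability.

Outside these events, $(\lambda-\delta/2-G_x)^+$ is at most the block average of the jump rates of young vacancies. Their total integrated rate is at most $\delta^5TM$. Combining this with (6), we find a deterministic $s\le T$ such that
$$\sum_x\nu_s\big((\lambda-\delta/2-G_x)^+\big)\lesssim\delta^5M,\qquad \mathcal D(\nu_s)\lesssim\frac{M\log t}{T}.\tag{7}$$

**A one-site inequality.** Put $\lambda'=\lambda-\delta$ and $\pi=\pi_{\lambda'/\alpha(x)}$. Let $m=f\pi$ be a law on $\mathbb N$, and set
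$$j(n)=\lambda'm(n)-\alpha(x)g(n+1)m(n+1)=\lambda'\pi(n)\big(f(n)-f(n+1)\big).$$
Then
$$\pi(k,\infty)-m(k,\infty)=\sum_n\big(f(n)-f(n+1)\big)\operatorname{Cov}_\pi(\mathbf 1_{>n},\mathbf 1_{>k}).$$
The covariances are nonnegative. Their sum over $k$ is at most $\sum_{i>n}i\pi(i)\lesssim(n+1)\pi(n)$. So the quantile coupling of $Y\sim\pi$ and $Y'\sim m$ satisfies
$$\mathbb E(Y-Y')^+\lesssim\sum_n(n+1)\,j(n)^+.\tag{8}$$

**A new coupling.** Write $\nu=\nu_s$, and let $\mathcal C$ be the centred cube of side $\lceil t^{3/2}\rceil$. Generate $\eta\sim\nu$ on $\mathcal C$ in lexicographic order, by conditional quantiles of independent uniform variables. Generate $\xi'\sim\mu_{\lambda'}$ on $\mathcal C$ from the same uniform variables.

Fix $x\in\mathcal C$, and let $I$ be the set of sites of $\mathcal C$ up to and including $x$. Let $\nu_I$ be the marginal of $\nu$ on $I$. Where $\nu_I>0$, write the marginal of $\nu^x$ on $I$ as $y\,\nu_I$.

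The block at $x$ is disjoint from $I$. Hence the average of $\nu^{x'}$ over $x'$ in this block has marginal $y'\nu_I$, where $y'=\nu(G_x\mid\eta|_I)$. The squared Hellinger distance is convex and decreases under taking marginals. Therefore
$$\nu\big((\sqrt y-\sqrt{y'})^2\big)\le[\mathsf d(x,\cdot)^2]_x.$$
Distinguishing whether or not $y'\ge\lambda'+\delta/4$, we also have
$$(\lambda'-y)^+\lesssim\delta^{-1}(\lambda-\delta/2-y')^++\delta^{-2}(\sqrt y-\sqrt{y'})^2.$$

By (8), $\mathbb E(\xi'(x)-\eta(x))^+\lesssim\nu\big((\eta(x)+1)(\lambda'-y)^+\big)$. The contribution of $\{\eta(x)>\log^2t\}$ is negligible, because $\eta_s\le\xi_s$. Jensen's inequality, (5) and (7) now give
$$\mathbb E\sum_{\mathcal C}(\xi'-\eta_s)^+\lesssim M\log^2t\,\Big(\delta^4+\frac{\ell^2\log t}{\delta^2T}\Big)=o(\delta^2M)$$
for small $a$.

Extend $\xi'$ to $\mathbb T$ and run the basic coupling from time $s$ to time $T$. Vacancies from outside $\mathcal C$ make a negligible contribution in $\Lambda_r$. This proves Proposition 4 in this case.

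### 4.3 The case $\varepsilon\ge t^{-2/3}$

Now $\delta=\varepsilon^a$. Put
$$\ell=\lfloor t^{1/(24(d+1))}\rfloor,\qquad\kappa=\ell^{-1/3},\qquad\beta=t^{-11/12},\qquad J=\lceil\delta^{-K}\rceil .$$
We choose $K$ large, then $a$ small, then $\varepsilon_*$ small. Since $J\le2t^{aK}$, a fixed negative power of $t$ then beats the fixed powers of $J$ and $\delta^{-1}$ that occur below. In particular $\kappa\le J^{-2}$.

**Step 1: weak stirring.** Let $\tilde\eta$ start from $\eta_0$ and evolve with the unnormalized kernel
$$\tilde p(z)=p(z)+\beta\,\mathbf 1\{0<|z|_\infty\le\ell\}.$$
This dynamics also preserves the product measures. Let $\tilde P_s$ be its semigroup.

Let $F$ be 1-Lipschitz for the distance $\sum_{\Lambda_r}|\zeta-\zeta'|$. The bound (1) also holds for $\tilde p$, which has drift $b$, bounded second moment, and jumps shorter than $\sqrt T$. So for $s\le T$,
$$|\tilde P_sF(\zeta+\mathbf 1_x)-\tilde P_sF(\zeta)|\le w(x):=Ce^{-|A_rx|/C},\qquad \sum_x w(x)^2\lesssim r^D.$$
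For a function $F'$, the $\nu$-mean of the added generator applied to $F'$ is
$$\frac\beta2\sum_{|x-y|_\infty\le\ell}\ \sum_\zeta(\nu^x-\nu^y)(\zeta)\,\big(F'(\zeta+\mathbf 1_y)-F'(\zeta+\mathbf 1_x)\big).$$
Also $\|\nu^x-\nu^y\|_1\le2\mathsf d(x,y)$. Apply Duhamel's formula with $\nu=\nu_s$ and $F'=\tilde P_{T-s}F$. By Cauchy–Schwarz, (5) and (6),
$$|\mathbb EF(\eta_T)-\mathbb EF(\tilde\eta_T)|\lesssim\beta\ell^{d+1}(r^DTM\log t)^{1/2}\le Mt^{-1/24}\log t.$$
By Kantorovich duality, $\eta_T$ and $\tilde\eta_T$ can be coupled with expected distance $o(\delta^2M)$ on $\Lambda_r$. It therefore suffices to prove the bound $C\delta^3M$ for $\tilde\eta_T$. From now on all processes use $\tilde p$, and we write $\eta$ for $\tilde\eta$.

**Step 2: most blocks are ordered.** Let $\lambda_j=(j/J)(\lambda-\delta/3)$ for $0\le j\le J$. Take stationary processes $\xi^0\le\dots\le\xi^J\le\xi$ with $\xi^j_s\sim\mu_{\lambda_j}$. Each $(\xi^j-\eta)^+$ has at most $M$ particles.

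Let $\mathcal G$ be the event that, for all $j$, $x$ and $s\le T$,
$$|[\xi^j_s]_x-\bar R(\lambda_j)|\le\kappa,\qquad|[u(\xi^j_s)]_x-\lambda_j|\le\kappa,$$
and that the same holds for $\xi$ and $\lambda$. At a fixed time, failure has negligible probability by (E2) and Bernstein's inequality. Each process is stationary with total jump rate at most $2|\mathbb T|$. So $\mathbb P(\mathcal G^c)$ is negligible. Write $\mathbb E'Y=\mathbb E(Y\mathbf 1_{\mathcal G})$.

Put $G=[u(\eta_s)]_x$. Call the block at $x$ *ordered* at time $s$ if, on that block,

* $\eta\le\xi^j$ for every $j$ with $\lambda_j>G+2\kappa$, and
* $\eta\ge\xi^j$ for every $j$ with $\lambda_j<G-2\kappa$.

Suppose $\mathcal G$ holds and one of these conditions fails for $j$. Then the discrepancies of one sign between $\xi^j$ and $\eta$ have total rate at least $\kappa\ell^d$ in the block. The block also contains a discrepancy of the other sign. So stirring causes annihilations there at rate at least $\beta\kappa\ell^d$.

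A pair of sites lies in at most $\ell^d$ blocks, and there are at most $M$ annihilations for each $j$. Hence
$$\mathbb E'\int_0^T\#\{\text{unordered blocks}\}\,ds\lesssim\frac{JM}{\beta\kappa}\le t^{-1/20}MT.\tag{9}$$

**Step 3: a linear equation for each band of levels.** On $\mathbb R\times\mathbb T$ define
$$N_j(s,x)=[(\xi^j_s-\eta_s)^+]_x,\qquad V_j(s,x)=[(u(\xi^j_s)-u(\eta_s))^+]_x$$
for $s\in[0,T]$, and set both equal to zero for other $s$. Norms refer to Lebesgue measure times counting measure, so $\|V_j\|_1\le MT$. For $1\le j\le J$ put
$$v_j=V_j-V_{j-1},\qquad m_j=\frac{\bar R(\lambda_j)-\bar R(\lambda_{j-1})}{\lambda_j-\lambda_{j-1}},\qquad e_j=N_j-N_{j-1}-m_jv_j.$$
On $\mathcal G$ we have $0\le v_j\lesssim1/J$ and $|e_j|\lesssim1/J$.

In an ordered block, $e_j=0$ if $\lambda_j<G-2\kappa$, and $|e_j|\lesssim\kappa$ if $\lambda_{j-1}>G+2\kappa$. At most two indices remain, so $\sum_je_j^2\lesssim J^{-2}$. This sum vanishes unless $G\le\lambda_J+2\kappa$. That inequality forces $[\xi-\eta]_x\ge\delta/4$, which holds in at most $4M/\delta$ blocks. With (9) we obtain
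$$\mathbb E'\sum_j\|e_j\|_2^2\lesssim\frac{MT}{\delta J^2},\qquad \mathbb E'\sum_j\|v_j\|_2^2\lesssim\frac{MT}J.\tag{10}$$

Define $\tilde L$ like $L$, with $\tilde p$ in place of $p$. In the sense of distributions,
$$S_j:=\partial_sN_j-\tilde LV_j=B_j+\mathcal M_j .$$
The measure $B_j$ records the initial value, the final value and the annihilations. Its total variation is at most $3M$. The measure $\mathcal M_j$ is the block average of the compensated jumps of vacancies, counted positively at arrival and negatively at departure.

Take Fourier transforms in $(s,x)$, with dual variables $(\omega,k)$. Integrals over $(\omega,k)$ use $d\omega/2\pi$ times the uniform probability on the dual torus. Put
$$\psi(k)=\sum_z\tilde p(z)(1-e^{-ik\cdot z}),\qquad\sigma=|\omega|+|\psi(k)|.$$
Let $\phi(k)$ be the multiplier of block averaging, so that $\int|\phi|^2dk=\ell^{-d}$. The martingale isometry gives
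$$\mathbb E|\hat{\mathcal M}_j(\omega,k)|^2\le2MT\,|\phi(k)|^2\operatorname{Re}\psi(k).\tag{11}$$

We claim that for every $h>0$,
$$\mathbb E'\int_{\sigma>1/h}\frac{|\hat S_j|^2}{\sigma^2}\lesssim Mh+MT\ell^{-d}.\tag{12}$$
For $y>0$, the operator $\mathcal K_y=(1+y\partial_s)^{-1}(1-y\tilde L)^{-1}$ is convolution with a probability density. Both $\mathcal K_y\partial_s$ and $\mathcal K_y\tilde L$ have norm at most $2/y$ on $L^\infty$. On $\mathcal G$ the fields $N_j$ and $V_j$ are bounded, so $\|\mathcal K_yS_j\|_\infty\lesssim1/y$. It follows that
$$\|\mathcal K_yS_j\|_2^2\le CM/y+\|\mathcal K_yS_j\|_2\,\|\mathcal K_y\mathcal M_j\|_2,$$
and hence $\|\mathcal K_yS_j\|_2^2\lesssim M/y+\|\mathcal K_y\mathcal M_j\|_2^2$.

Multiply by $y$ and integrate over $(0,h)$. On the left, $\int_0^hy|\hat{\mathcal K}_y|^2dy\ge1/(32\sigma^2)$ when $\sigma>1/h$. On the right, use (11) and
$$\int_0^\infty y\int|\hat{\mathcal K}_y|^2\,\frac{d\omega}{2\pi}\,dy=\int_0^\infty\frac{dy}{2|1+y\psi|^2}\le\frac1{|\psi|}.$$
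This proves (12).

**Step 4: averaging over the bands.** The function $\bar R$ is analytic near $[0,\lambda_*]$. Its Taylor coefficients at $0$ are positive multiples of those of $R$. If it were linear, $R$ would be linear. Then $\pi_z$ would be Poisson and $g$ would be unbounded. So $\bar R'$ is not constant.

Cover $[0,\lambda_*]$ by finitely many intervals, on each of which some derivative of $\bar R'$ of positive order stays away from zero. The elementary sublevel-set estimate gives $\gamma>0$ such that
$$\sup_{y\in\mathbb R}\operatorname{Leb}\{\lambda'\in[0,\lambda_*]:|\bar R'(\lambda')-y|\le\theta\}\lesssim\theta^\gamma.\tag{13}$$

By the definitions in Step 3,
$$(i\omega m_j+\psi)\,\hat v_j=\hat S_j-\hat S_{j-1}-i\omega\hat e_j.\tag{14}$$
Put $h=J^{-3}T$. We estimate $\hat V_J=\sum_j\hat v_j$ in three parts.

*Low frequencies, $\sigma\le1/h$.* On $[-\pi,\pi]^d$ we have $\operatorname{Re}\psi\ge|k|^2/C$ and $\operatorname{Im}\psi=b\cdot k+O(|k|^3)$. So in this region $|k|\lesssim h^{-1/2}$ and $|b\cdot k|\lesssim1/h$. Its measure is $\lesssim h^{-1-D}$. Since $|\hat V_J|\le MT$, it contributes at most
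$$C(MT)^2h^{-1-D}=CMT\,\varepsilon\,\delta^{-D}J^{3+3D}$$
to $\|V_J\|_2^2$.

*Resonant indices at $\sigma>1/h$.* Call $j$ resonant at $(\omega,k)$ if $|i\omega m_j+\psi|\le J^{-1/4}\sigma$. This forces $\sigma\lesssim|\omega|$, and then $|m_j+\operatorname{Im}\psi/\omega|\lesssim J^{-1/4}$. We have $|\bar R'-m_j|\lesssim1/J$ on $[\lambda_{j-1},\lambda_j]$. So by (13) there are at most $CJ^{1-\gamma/4}$ resonant indices. By Cauchy–Schwarz and (10), their contribution to $\mathbb E'\|V_J\|_2^2$ is $\lesssim J^{-\gamma/4}MT$.

*The other indices at $\sigma>1/h$.* By (14), the squared modulus of their sum is at most $CJ^{3/2}\sum_j\big(|\hat S_j|^2/\sigma^2+|\hat e_j|^2\big)$. This is controlled by (10) and (12).

Altogether,
$$\frac{\mathbb E'\|V_J\|_2^2}{MT}\lesssim\varepsilon\delta^{-D}J^{3+3D}+J^{-\gamma/4}+\delta^{-1}J^{-1/2}+J^{5/2}\ell^{-d}.$$
Take $K=\max(12,20/\gamma)$, and then $a$ small. Since $\varepsilon=\delta^{1/a}$, the right side is $\lesssim\delta^5$.

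**Step 5: conclusion.** Choose $i$ with $\lambda_i\in[\lambda-\delta,\lambda-2\delta/3]$. On $\mathcal G$, an ordered block with $N_i>0$ has $G\le\lambda_i+2\kappa$, and hence $V_J\ge\delta/4$. By (9) and Step 4,
$$\mathbb E'\|N_i\|_1\lesssim\delta^{-2}\,\mathbb E'\|V_J\|_2^2+t^{-1/20}MT\lesssim\delta^3MT.$$
The number of particles of $(\xi^i_s-\eta_s)^+$ is nonincreasing in $s$ and at most $M$. So its mean at time $T$ is $\lesssim\delta^3M$. Since $\mu_{\lambda-\delta}$ is dominated by $\mu_{\lambda_i}$, Proposition 4 follows. ∎

## 5. Proof of Theorem 1 and the Corollary

Fix $\lambda_*<c$ and a small $\varepsilon_0\le\varepsilon_*$. Define
$$r_k=4^{-k}t,\quad\delta_k=(\varepsilon_k\vee t^{-1})^a,\quad\varepsilon_{k+1}=\delta_k\varepsilon_k,\quad M_k=\varepsilon_kr_k^D,\quad\lambda_k=\lambda_*-\sum_{j<k}\delta_j.$$
Let $n$ be the first index with $M_n<1$.

We have $\varepsilon_{k+1}=\varepsilon_k^{1+a}$ as long as $\varepsilon_k\ge1/t$. After that, at most $D/a+1$ steps remain. So $n=O(\log\log t)$, and $r_n\ge t^{1-a}$ for large $t$. Also
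$$\Sigma:=\sum_{k<n}\delta_k\le\sum_{k\ge0}\varepsilon_0^{a(1+a)^k}+o(1),$$
which is as small as we wish when $\varepsilon_0$ is small. Put $t_k=t-\sum_{k\le j<n}\delta_jr_j$, so that $t_k\in[t/2,t]$.

From time $t_0$ on, replace the dynamics by the dynamics on $\mathbb T$. By finite speed of propagation, this changes $\eta_t$ on $\Lambda_t$ with negligible probability.

We couple $\eta_{t_k}$ with $\xi^{(k)}\sim\mu_{\lambda_k}$ by induction on $k$, and control the events
$$E_k=\Big\{\sum_{\Lambda_{r_k}}(\xi^{(k)}-\eta_{t_k})^+\le M_k\Big\}.$$
Proposition 3 gives the first coupling, with $\mathbb P(E_0^c)\to0$.

Given the $k$th coupling, define $\eta'=\eta_{t_k}\wedge\xi^{(k)}$ on $\Lambda_{r_k}$ when $E_k$ holds. In all other cases, and at all other sites, put $\eta'=\xi^{(k)}$. Proposition 4 applies to $\eta'$.

Run $\eta'$ and $\eta$ together for time $\delta_kr_k$. On $E_k$, the particles of $(\eta'-\eta)^+$ start outside $\Lambda_{r_k}$. By (2), the expected number of them that reach $\Lambda_{r_{k+1}}$ is at most
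$$Cr_k^De^{-1/(C\sqrt{\delta_k})}\le\delta_k^2M_k.$$
The inequality holds because either $M_k=\delta_k^{1/a}r_k^D$, or $\delta_k=t^{-a}$ and $M_k\ge1$.

Glue this coupling to the one from Proposition 4. Since $M_{k+1}=4^{-D}\delta_kM_k$, Markov's inequality gives
$$\mathbb P(E_{k+1}^c)\le\mathbb P(E_k^c)+2\cdot4^D\delta_k.$$

On $E_n$ there are no vacancies in $\Lambda_{r_n}$. So, with probability at least $1-C\Sigma-o(1)$, the configuration $\eta_t$ dominates a sample of $\mu_{\lambda_*-\Sigma}$ throughout $\Lambda_{r_n}$. Let $t\to\infty$, then $\varepsilon_0\to0$, then $\lambda_*\uparrow c$. This gives $\liminf_t\mathbb EF(\eta_t)\ge\mu_c(F)$ for bounded local nondecreasing $F$. Together with the upper bound, this proves Theorem 1. ∎

**Proof of the Corollary.** Use coordinates adapted to $b$. For a box $P$ with a corner at $0$, the sets $A_r^{-1}P$ are convex and increasing, and their inradius tends to infinity. Tempelman's ergodic theorem [Kr, Chapter 6] gives a.s. convergence of averages along such sets. Inclusion–exclusion extends this to all boxes. Applied to each $\eta_0\wedge m$, it shows that Theorem 1 applies a.s. when $\mathbb E\eta_0(0)\ge\rho_c$.

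Conversely, the annealed mean of $\eta_t(0)$ is constant in $t$. By Fatou's lemma, a.s. convergence to $\mu_c$ forces $\mathbb E\eta_0(0)\ge\rho_c$. ∎

## 6. Proof of Theorem 2

Write $p=p(1)$ and $q=p(-1)$, so $b=p-q$. Set $\bar R(c)=\rho_c$. The function $\bar R$ is continuous and strictly increasing on $[0,c]$. Let $\xi^\lambda$, $\lambda<c$, be monotonically coupled stationary processes. Random $o(\cdot)$ terms are understood in probability. A discrepancy ever moves $k$ sites to the left of its starting point with probability at most $(q/p)^k$.

### 6.1 Heights

A height function for $\eta$ satisfies $h^\eta_s(x-1)-h^\eta_s(x)=\eta_s(x)$, and $h_s^\eta(x)-h_0^\eta(x)$ is the net number of jumps from $x$ to $x+1$. Unless stated otherwise, $h_0(0)=0$. Write $h^\lambda$ for the height of $\xi^\lambda$. Then $h_0^\lambda(-n)/n\to\bar R(\lambda)$ a.s. Moreover, uniformly in $x$,
$$\mathbb E\sup_{s\le t}|h^\lambda_s(x)-h^\lambda_0(x)-b\lambda s|=o(t).\tag{15}$$
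To see this, average the current over $\ell$ consecutive bonds. This changes it by $O(\ell)$ in $L^1$. The average is a martingale of size $O(\sqrt s)$, plus the time integral of a stationary quantity with mean $b\lambda$ and variance $O(1/\ell)$. Increments of currents are dominated by Poisson processes. This gives uniformity in $s$, and also uniform integrability of all rescaled currents below.

For two coupled processes let $\Delta=h^\eta-h^\zeta$. Each transition that changes $\Delta(x)$ moves it one unit towards $\Delta(x-1)$ or $\Delta(x+1)$. Hence, for each integer $k$, the following properties are preserved in time.

* **(a)** $\Delta\ge k$ everywhere. The same holds on a half-line $[y,\infty)$, as long as $\Delta(y)\ge k$.
* **(b)** $\{\Delta\ge k\}$ is a left half-line (possibly empty or all of ℤ).
* **(c)** $\{\Delta<k\}$ is an interval.

If (b) holds with $k=\Delta(x)$, then $\Delta(x-1)\ge\Delta(x)$, that is, $\eta(x)\ge\zeta(x)$.

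For $w<c$ and large real $n$, let $\zeta$ start from $\xi^w_0\mathbf 1_{\{x\le-n\}}$, with $h^\zeta_0(x)=h^w_0(\min(x,-n))$. We omit integer parts. For $w\le c$ put
$$\Phi_w(\tau)=\bar R(w)+\max_{0\le\lambda\le w}\big(b\lambda\tau-\bar R(\lambda)\big).$$
As $w\uparrow c$,
$$\Phi_w(\tau)\to\Phi_c(\tau)=bc\tau+\sup_{\lambda<c}\,(c-\lambda)\big(s(\lambda)-b\tau\big)^+.\tag{16}$$

The next lemma is a version of [BMRS2, Proposition 5.1] under (A) alone.

**Lemma 5.** *For $\tau>0$, $h^\zeta_{\tau n}(0)/n\to\Phi_w(\tau)$ in $L^1$.*

*Proof.* For $\lambda\le w$, the function $h_0^\zeta-h_0^\lambda$ is nonincreasing up to $-n$ and nondecreasing afterwards. Its minimum is $(\bar R(w)-\bar R(\lambda))n+o(n)$. So (a) and (15) give the lower bound. It remains to bound the mean from above.

Let $0<\theta<1$. Let $\varphi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\theta]$ and to $1$ on $[0,\infty)$. Put
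$$Y_s=\sum_x\varphi\big((x+n-s/\tau)/n\big)\,\zeta_s(x).$$
Then $\mathbb EY_0\lesssim\theta n$, and $Y_{\tau n}$ bounds the number of particles to the right of $0$ at time $\tau n$. Also
$$\frac d{ds}\mathbb EY_s=\mathbb E\,\frac1n\sum_x\varphi'\big((x+n-s/\tau)/n\big)\big(b\,u_x(\zeta_s)-\zeta_s(x)/\tau\big)+O(1/n).$$

Take a grid $0=\lambda_0<\dots<\lambda_J=w$. By (c), each $\zeta_s-\xi^{\lambda_j}_s$ changes sign at most once. So ℤ splits into at most $J+2$ intervals, on each of which $\xi^{\lambda_j}_s\le\zeta_s\le\xi_s^{\lambda_{j+1}}$ for some $j$.

By Kolmogorov's inequality and (A), the laws of large numbers for $\xi_s^{\lambda_j}$ and $u(\xi_s^{\lambda_j})$ hold with mean error $o(n)$, simultaneously over all subintervals of $[-2n,0]$. By stationarity this is uniform in $s$. So the derivative is at most $\max_j\big(b\lambda_{j+1}-\bar R(\lambda_j)/\tau\big)+o(1)$. Integrate over $[0,\tau n]$, refine the grid, and let $\theta\to0$. ∎

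### 6.2 (H) is sufficient

Only the lower bound is needed, so we may assume $\eta_0=0$ on $x>0$. We first show that
$$h^\eta_t(0)=bct+o(t).\tag{17}$$
By (S), $\inf_x(h^\eta_0-h_0^\lambda)>-\infty$ a.s. for each $\lambda<c$. So (a) and (15) give the lower bound in (17).

By the upper bound of Section 1, $\eta_t(x)$ is tight. By uniform integrability, $\mathbb E\eta_t(x)=o(t)$. With $U(x)=\mathbb E\int_0^tu_x(\eta_s)ds$, it follows that
$$pU(x)-qU(x+1)=\mathbb Eh^\eta_t(0)+o(t)$$
for each fixed $x$. Iterate this to the right, using $0\le U\le t$ and $q<p$. We get $\mathbb Eh_t^\eta(0)=bU(0)+o(t)$, and $U(0)\le ct+o(t)$ by the upper bound again. This proves (17).

Fix $\lambda'<c$. By (H), we can choose $\tau'<\tau$ with
$$\max_{[0,\lambda']}s<b\tau'<b\tau<\limsup_{\lambda\uparrow c}s(\lambda).$$
By (16), $\Phi_c(\tau)>bc\tau$, and every maximizer in the definition of $\Phi_c(\tau')$ exceeds $\lambda'$. So for $w\in(\lambda',c)$ close to $c$,
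$$\Phi_w(\tau)>bc\tau,\qquad\Phi_w(\tau)-b\lambda'\tau>\Phi_w(\tau')-b\lambda'\tau'.\tag{18}$$
Let $n=t/\tau$ and fix a site $x$. We show that $\eta_t(x)\ge\zeta_t(x)\ge\xi_t^{\lambda'}(x)$ with probability tending to $1$.

*First inequality.* Let $\Delta=h^\eta-h^\zeta$. By (S), with probability tending to $1$, $\Delta_0\ge0$ on $(-\infty,-n]$. Also $\Delta_0$ is nonincreasing on $[-n,\infty)$. So (b) holds for all $k\le0$. By (17), Lemma 5 and (18), $\Delta_t(x)<0$ with probability tending to $1$. Hence $\eta_t(x)\ge\zeta_t(x)$.

*Second inequality.* At time $\tau'n$, delete the particles of $\xi^{\lambda'}$ to the right of $\sqrt n$, keeping the heights to the left. With probability tending to $1$, this never affects the heights at $x-1$ and $x$.

Let $\Delta$ now be $h^\zeta$ minus the modified height. At time $\tau'n$ its sublevel sets are intervals, by (c). It is constant on $[\sqrt n,\infty)$, with value
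$$k_0=n\big(\Phi_w(\tau')-b\lambda'\tau'\big)+o(n).$$
So (b) holds for all $k>k_0$. By Lemma 5 and (18), $\Delta_t(x)>k_0$ with probability tending to $1$. Hence $\zeta_t(x)\ge\xi_t^{\lambda'}(x)$.

Letting $\lambda'\uparrow c$ proves convergence. ∎

### 6.3 (H) is necessary

The counterexample consists of isolated piles. Each pile runs out shortly before the full current from the next one arrives.

If (H) fails, then $s$ attains its supremum at some $\lambda_0<c$. Put $\tau_2=s(\lambda_0)/b$. By (16), $\Phi_c(\tau_2)=bc\tau_2$. For $\rho\in(\bar R(\lambda_0),\rho_c)$ put
$$\tau_1=\frac{\rho-\bar R(\lambda_0)}{b(c-\lambda_0)},\qquad\text{so that}\qquad\tau_2-\tau_1=\frac{\rho_c-\rho}{b(c-\lambda_0)}.$$

Fix $\rho$ and an integer $y\ge1$. Let $n\to\infty$ along a sequence with $\alpha(-n)\to c$. Consider configurations $\eta_0$ such that

* there are exactly $\lceil\rho n\rceil$ particles in $(-n,\infty)$, all in $[-y,0]$, and
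* $h_0^\eta(x)\ge\rho|x|$ for $x<-n$.

We claim that, uniformly over these configurations,
$$\mathbb Eh^\eta_{\tau_1n}(0)\ge bc\tau_1n-o(n),\qquad\mathbb Eh^\eta_{\tau_2n}(0)\le(bc\tau_2-\rho_c+\rho)\,n+o(n).\tag{19}$$

*First bound.* Let $\chi$ start from $\xi_0^{\lambda_0}$ with $k=(\rho-\bar R(\lambda_0))n$ extra particles at $-y$. Then $h_0^\eta\ge h_0^\chi-o(n)$ everywhere, and this persists by (a). With probability tending to $1$, no extra particle ever reaches $-\sqrt n$. By (15), uniformly for $s\le\tau_1n$,
$$h^\eta_s(-\sqrt n)\ge k+b\lambda_0s-o(n)\ge bcs-o(n).$$
Fix $w<c$. We then have $h^\eta\ge h^w-o(n)$ at the site $-\sqrt n$ up to time $\tau_1n$. The same inequality holds on $[-\sqrt n,\infty)$ at time $0$. The half-line form of (a) gives $h^\eta_{\tau_1n}(0)\ge bw\tau_1n-o(n)$. Let $w\uparrow c$.

*Second bound.* Take $\zeta$ as in Lemma 5, with $n-\sqrt n$ in place of $n$. With probability tending to $1$, no particle of $\xi^w-\zeta$ ever reaches $-n$. So $\mathbb Eu_{-n}(\zeta_s)=w-o(1)$, uniformly in $s$.

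The process started from $\eta_0+\zeta_0$ dominates both $\eta$ and $\zeta$. Initially, $\lceil\rho n\rceil$ of its discrepancies with $\zeta$ lie to the right of $-n$. Others enter that region at mean rate at most $\alpha(-n)-w+o(1)$. Since $h^\eta_s(0)$ is the number of $\eta$-particles to the right of $0$, Lemma 5 gives
$$\mathbb Eh^\eta_{\tau_2n}(0)\le\big(\Phi_w(\tau_2)-\bar R(w)+\rho+(c-w)\tau_2\big)n+o(n).$$
Letting $w\uparrow c$ proves (19).

By (19), the mean current across the bond $(0,1)$, averaged over $[\tau_1n,\tau_2n]$, is at most $b\lambda_0+o(1)$.

Now take $\rho_k\uparrow\rho_c$ with $\rho_1>\bar R(\lambda_0)$, and put $n_1=1$. Given $n_k$, apply the claim with $\rho=\rho_k$ and $y=n_k$. Choose $n=n_{k+1}>n_k$ so large that this averaged current is at most $b(\lambda_0+c)/2$. Let $\eta_0$ be supported on $\{-n_k:k\ge1\}$, with
$$\sum_{j\le k}\eta_0(-n_j)=\lceil\rho_kn_{k+1}\rceil .$$
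This configuration satisfies (S), and it satisfies the conditions of the claim for every $k$. If $\eta_t\Rightarrow\mu_c$, the mean current $\mathbb E[pu_0(\eta_t)-qu_1(\eta_t)]$ would tend to $bc$. This is a contradiction. ∎

### 6.4 An i.i.d. environment where (H) fails

Take $g(1)=1/4$, $g(n)=1$ for $n\ge2$, and $c=1/10$. Then
$$R(z)=\frac{3z}{1+3z}+\frac z{1-z},\qquad R''(z)=-\frac{18}{(1+3z)^3}+\frac2{(1-z)^3}<0\quad\text{on }[0,c].$$
So $R(c)/c>R'(c)$.

Let $Q=(1-\theta)\delta_1+\theta Q'$, where $Q'$ has density proportional to $(a-c)^2$ on $(c,1]$. Since $R'(z)\lesssim(1-z)^{-2}$, dominated convergence shows that $\bar R\in C^1[0,c]$. In particular $\rho_c<\infty$. For small $\theta>0$ we still have $s(0)=\bar R(c)/c>\bar R'(c)$, so (H) fails. Almost every environment with this law satisfies all the other hypotheses of the main theorem of [BMRS2]. ∎
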